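\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\A{{\cal A}}
\def\E{{\cal E}}
\def\B{{\cal B}}
\def\Ric{{\rm Ric}}
\def\dv{{\rm div}}

\begin{document}
\title{A Quasi-Local Mass Formula and Staticity Theorems for Black Holes
with a Cosmological Constant or a Scalar Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a mass formula for stationary solutions of
Einstein-Yang-Mills-Higgs theory in a finite region bounded by bifurcate
horizons and a static, mean convex wall. The dimension, the gauge group and
the scalar potential are arbitrary. The formula expresses the quasi-local
counterpart of $\Omega{\cal J}-VQ$ as a sum of squares. It also holds
between a black hole and a cosmological horizon, and it yields an inequality
for asymptotically flat, Kaluza-Klein and locally anti-de Sitter black holes.
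In each case the vanishing of this quantity implies staticity. This extends
the theorems of Sudarsky and Wald to either sign of the cosmological constant
and to matter that violates the strong energy condition. We also prove,
independently of any field equation, that a Killing field $K$ which generates
the horizons and satisfies $K\wedge\Ric(K)=0$ is static if the null energy
condition holds. Ergoregions are allowed throughout.
\end{abstract}

\medskip
Sudarsky and Wald \cite{SW1,SW2} proved that an asymptotically flat,
stationary Einstein-Yang-Mills black hole with a bifurcate horizon is static
if $\Omega{\cal J}-VQ=0$, and that $\Omega{\cal J}=0$ suffices in
Einstein-Maxwell theory. Unlike the older theorems of Lichnerowicz, Hawking
and Carter (see \cite{Heusler,CCH}), their results do not assume the Killing
field to be timelike outside the black hole. The proof takes place on the
asymptotically flat maximal hypersurface of Chru\'sciel and Wald \cite{CW},
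and it invokes the strong energy condition to obtain a foliation with
positive lapse. The method has since been carried to higher dimensions
\cite{Rogatko} and to the $t$-$\phi$ reflection \cite{SchW}, still with flat
asymptotics.

A positive cosmological constant or a Higgs potential violates the strong
energy condition, and a negative cosmological constant changes the
asymptotics. For such theories, the global staticity theorems known to us
either exclude ergoregions by assumption \cite{Heusler,Ayon} or concern
Riemannian metrics \cite{ACD}. Criteria for staticity in terms of horizon
data are given in \cite{CM}. The recent rigidity theorems for smooth black
holes \cite{HLLZ,Alexakis}, the second of which admits matter and a
cosmological constant, deal with rotating horizons.

Our aim here is to show that staticity requires neither the strong energy
condition nor an asymptotic region. Two observations make this possible.
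First, positivity of the lapse survives a deformation of the mean curvature
to zero, provided that the deformation respects the Killing symmetry. This
gives maximal foliations whatever the sign of the Ricci tensor (Theorems 1
and 2). Second, the surface term that a maximal hypersurface leaves on a
static, mean convex wall has a favorable sign, however the hypersurface is
tilted there. The main results are the resulting staticity theorems,
Theorems 3 and 4. The second of these contains both theorems of \cite{SW2}.

We begin with the notation and hypotheses. Let $(M,g)$ be a smooth,
time-oriented spacetime of dimension $d+1\geq3$, with a Killing field $K$
whose flow is $\psi_t$. On a spacelike hypersurface $\Sigma$ with future unit
normal $n$ and induced metric $h$, we write
$$K=Nn+\beta,\qquad k(X,X')=g(\nabla_Xn,X'),\qquad H={\rm tr}\,k .$$
Divergences, Laplacians and integrals refer to $h$ unless we say otherwise,
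and $\Ric$ is the Ricci tensor of $g$. Killing's equation gives
\begin{equation}
2Nk+\pounds_\beta h=0,\qquad NH+\dv\,\beta=0 .
\label{kill}
\end{equation}
On a maximal hypersurface ($H=0$), this and the Codazzi equation give the
identity underlying \cite{SW2},
\begin{equation}
-\dv(k\beta)=N|k|^2-\Ric(n,\beta).
\label{mom}
\end{equation}
If $H$ is the restriction of a $K$-invariant function $f$, then $\psi_t$
preserves the equation $H=f$. Hence $N$ satisfies its linearization,
\begin{equation}
{\cal L}N\equiv\Delta N-\left(|k|^2+\Ric(n,n)+n(f)\right)N=0 .
\label{lapse}
\end{equation}

Let $\Sigma_0$ be a connected spacelike hypersurface whose boundary is the
disjoint union of compact surfaces $S$ and $W$. Either may be empty or
disconnected. We require $K$ to be tangent to $S$ and timelike on $W$. Thus
$S$ consists of the bifurcation surfaces of the horizons, and the orbit of
$W$ is a timelike wall. The unit normal $\nu$ to the boundary of a
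hypersurface will point inward at $S$ and outward at $W$. A subscript $0$
marks quantities belonging to $\Sigma_0$. We assume:

\smallskip
(i) The map $(t,P)\mapsto\psi_t(P)$ embeds
$\mathbb R\times(\Sigma_0\setminus S)$ in $M$, with image $\D$. Moreover
$N_0>0$ on $\Sigma_0\setminus S$, and $\partial_\nu N_0>0$ on $S$.

(ii) There is a timelike orbit $O$ of $K$ such that every point of $\D$ lies
both in the future and in the past of $O$, relative to $\D$.

\smallskip\noindent
Condition (i) says that the metric has the usual stationary form and that the
horizons are non-degenerate; we weaken it at the end of the paper. Condition
(ii) says that $\D$ contains no further horizons. Neither restricts the sign
of $g(K,K)=|\beta_0|^2-N_0^2$ in the interior. We consider three cases.

\smallskip
(C) $\Sigma_0$ is compact and has non-empty boundary.

(F) $W=\emptyset$, and outside a compact set $\Sigma_0$ is
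$\{y\in\mathbb R^{d_0}:r=|y|\geq r_0\}\times B$. Here $d_0\geq3$, and $B$ is
a closed connected Riemannian manifold, possibly a point. The quantities
$N_0-1$, $\beta_0$ and the deviation of $h_0$ from the product metric are
$O(r^{-\alpha})$, with first derivatives $O(r^{-\alpha-1})$, for some
$\alpha>(d_0-2)/2$. Also $rH_0$ is square integrable.

(A) $W=\emptyset$, and outside a compact set $\Sigma_0$ is
$\{0<x\leq1/r_0\}\times B$, with $B$ closed and connected. We put $r=1/x$.
The fields $x^2h_0$ and $xN_0$ have $C^1$ extensions to $x=0$ as a Riemannian
metric and a positive function. The components of $\beta_0$ are $O(x^m)$,
with first derivatives $O(x^{m-1})$, for some $m>d/2$.

\smallskip\noindent
Case (C) includes the region between a black hole and a cosmological horizon.
Case (F) covers flat and Kaluza-Klein asymptotics. Case (A) covers locally
anti-de Sitter asymptotics with an arbitrary static conformal boundary; the
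usual fall-off is $m=d$.

We treat case (C) first. Let
$\D_T=\bigcup_{|t|\leq T}\psi_t(\Sigma_0)$, which is compact. Since
$\partial_\nu N_0>0$, the flow boosts the normal planes of $S$ monotonically.
Near $S$, therefore, $\D_T$ is a wedge between the two spacelike
hypersurfaces $\psi_{\pm T}(\Sigma_0)$.

Although $t$ is singular at $S$, there is a smooth function $\tau$ near
$\D_T$ which has timelike gradient and vanishes on $S\cup W$. To construct
it, patch $t$ with the signed distance from $\Sigma_0$. This gives a function
$\sigma$ near $\Sigma_0$ which vanishes on $\Sigma_0$, has timelike gradient,
and equals $t$ outside a small neighborhood of $S$. Let $\chi$ be smooth, odd
and non-decreasing, with $\chi'(0)>0$ and $\chi=1$ beyond a small positive
value. Then $\chi(\sigma)$, continued by the sign of $t$, is smooth near
$\D_{2T+1}$, and we may take
\begin{equation}
\tau=\int_{-T-1}^{T+1}\chi(\sigma\circ\psi_{-s})\,ds .
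\label{tau}
\end{equation}

By a {\em slice} we mean a compact connected spacelike hypersurface with
boundary $S\cup W$ which lies in some $\D_T$ and satisfies $N>0$ off $S$ and
$\partial_\nu N>0$ on $S$. Slices can be written as graphs in two ways.
Choose a future timelike vector field $Y$ near $\D_T$, equal to $K$ near the
wall. Along its integral curves $t$ is monotone and $\tau$ changes at a
definite rate, and these curves cannot reach $S$ from inside the wedge. Hence
they project $\D_T$ onto $\Sigma_0$. On a slice, this projection is a local
diffeomorphism that preserves the interior and is the identity on the
boundary, so it is a diffeomorphism. Thus a slice is the graph along $Y$ of a
smooth function $w$ that vanishes on $\partial\Sigma_0$.

Since $N>0$, the orbits of $K$ cross this graph only from past to future, and
so each orbit in $\D$ crosses it exactly once. The slice is therefore also a
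graph $t=u(P)$ over $\Sigma_0\setminus S$, with $u$ bounded, and its
translates foliate $\D$. The gradient of $t-u$ is timelike, so the slice is
achronal in $\D$. Now let ${\cal K}\subset\Sigma_0\setminus S$ be compact. By
(ii) and compactness, there is a constant $C({\cal K})$ such that $\psi_t(P)$
is in the future of $P'$ for all $P,P'\in{\cal K}$ and $t\geq C({\cal K})$.
Consequently, every slice satisfies
\begin{equation}
\max_{\cal K}u-\min_{\cal K}u\leq C({\cal K}).
\label{osc}
\end{equation}

We may arrange that $H_0=0$ near $S$. Let $\rho$ be the distance from $S$ in
$\Sigma_0$, and describe nearby hypersurfaces as normal graphs. The mean
curvature is a quasilinear elliptic operator, so there is a function $c$ on
$S$ such that the graph of $c\rho^2$ has $H=O(\rho)$. On a thin collar
$\rho\leq\delta$, the contraction principle in H\"older norms scaled by
$\delta$ now gives a solution of $H=0$. It differs from $c\rho^2$ by a
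function that vanishes at $\rho=0,\delta$ and whose derivatives of order
$j\leq2$ are $O(\delta^{3-j})$. Cut this solution off at $\rho\sim\delta$.
Because $K$ is tangent to $S$, the lapse changes by only $O(\delta\rho)$. For
small $\delta$ we thus obtain a slice, which we take as the new $\Sigma_0$.

We also need a bound on the tilt of a hypersurface. The following argument is
Bartnik's \cite{Bar1,Bar2}; we include it in the form that will be used.\\

{\bf Lemma}: Let $\tau$ and $f$ be smooth near a compact subset of $M$, and
let $\tau$ have timelike gradient and future unit normal $\hat n$. Let
$\Sigma$ be a compact spacelike hypersurface in this set with $H=sf$,
$0\leq s\leq1$, and put $v=-g(n,\hat n)$. There are constants $C$ and
$\lambda$, independent of $\Sigma$ and $s$, with the following properties.

(a) Suppose that $\partial\Sigma$ consists of a fixed closed surface
$\Gamma\subset\{\tau=0\}$ and a part on which $v\leq v_0$. Then
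$v\leq C\max(1,v_0)$.

(b) If $\tau<0$ on $\partial\Sigma$, then $v\leq C\tau^{-\lambda}$ wherever
$\tau>0$.

{\bf Proof}: Unit vectors tangent or normal to $\Sigma$ have components
$O(v)$, and the tangential part $\hat n^\top$ of $\hat n$ has length
$\sqrt{v^2-1}$. Let $k_1$ be the largest absolute value of an eigenvalue of
$k$, and let $\nabla$ in this proof denote the gradient within $\Sigma$.
Differentiating $v$ and using the Codazzi equation, we find
$$\nabla v=-k\hat n^\top+O(v^2),\qquad
\Delta v\geq v|k|^2-C(v^3+v^2|k|).$$
Since $H$ is bounded, $|k|^2\geq(1+1/d)k_1^2-C$, while
$|\nabla\log v|\leq k_1+Cv$. It follows that
\begin{equation}
\Delta\log v\geq\frac1{2d}|\nabla\log v|^2-Cv^2 .
\label{logv}
\end{equation}
Also $|\Delta\tau|\leq Cv^2$ and $|\nabla\tau|^2\geq(v^2-1)/C$. At an
interior maximum of $\log v+G(\tau)$, we therefore have
$$\left(G'^2/2d+G''\right)|\nabla\tau|^2\leq C(1+|G'|)v^2 .$$
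For $G=\pm\lambda\tau$ or $G=\lambda\log\tau$, with $\lambda$ large, this
forces $v\leq2$. This proves (b).

It also proves (a), unless both functions $\log v\pm\lambda\tau$ attain their
maxima on $\Gamma$. In that case they do so at a common point. There
$\hat n^\top$ is parallel to $\nu$, and
$k(\nu,\nu)=H-{\rm tr}_\Gamma k=O(v)$ because $\Gamma$ is fixed. Hence
$|\partial_\nu\log v|\leq Cv$, whereas
$|\partial_\nu\tau|\geq\sqrt{v^2-1}/C$. If $v>2$ and $\lambda$ is large, one
of the two functions increases into $\Sigma$, which is impossible.\\

With these preparations, we obtain the existence theorem. It uses no field
equation and no energy condition.\\

{\bf Theorem 1}: In case (C) there is a maximal slice. In particular, $\D$ is
foliated by maximal hypersurfaces with positive lapse.

{\bf Proof}: Let $f$ be the $K$-invariant extension of $H_0$. In each $\D_T$
it vanishes near $S$, so it extends smoothly to a neighborhood of $\D_T$. The
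set of $s\in[0,1]$ for which there is a slice with $H=sf$ contains $s=1$. We
show that it is open and closed.

The conditions defining a slice are stable under $C^2$-small changes of $w$
that fix the boundary. By eq.~(\ref{lapse}), with $sf$ in place of $f$, the
linearized operator ${\cal L}$ annihilates $N$. Let $w_1>0$ be the first
Dirichlet eigenfunction of $-{\cal L}$, with eigenvalue $\lambda_1$. Green's
identity gives
$$\lambda_1\int_\Sigma Nw_1=-\oint_WN\partial_\nu w_1 .$$
If $W\neq\emptyset$, then $\lambda_1>0$, and openness follows from the
implicit function theorem.

If $W=\emptyset$, then $\lambda_1=0$, and $N$ spans the kernel and cokernel
of ${\cal L}$. Fix an invariant function $\zeta\geq0$, not identically zero,
which vanishes near $S$. The implicit function theorem solves
$H=s'f+c\,\zeta$ for $s'$ near $s$, with $c$ an unknown constant. By
eq.~(\ref{kill}), $\int NH=0$ on every slice, since $\beta$ is tangent to
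$S$. The measure $N\,dV_h$ is the volume element of $g$ contracted with $K$,
so $\int Nf$ is the same on all slices. It equals $\int N_0H_0=0$. Hence
$c=0$, and openness follows again.

For closedness, consider any slice with $H=sf$. If $W\neq\emptyset$, then
$u=0$ on $W$. Otherwise we translate the slice so that $u=0$ on $O$. By
eq.~(\ref{osc}), $|u|$ is uniformly bounded outside a collar of $S$ on which
$f=0$. Over this collar, both the slice and the translates of $\Sigma_0$ are
maximal. Suppose that the supremum $t_+$ of $u$ on a component of the collar
exceeded its maximum on the outer edge. Then the slice would touch
$\psi_{t_+}(\Sigma_0)$ from the past, either at an interior point or
tangentially at a point of $S$. Indeed, if the angle between them were
positive all along this component of $S$, the same would hold with $t_+$
slightly decreased. Both possibilities contradict the strong maximum
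principle and Hopf's boundary lemma. The infimum is treated in the same way.

All the slices in question thus lie in one $\D_T$, and part (a) of the Lemma
makes them uniformly spacelike. The functions $w$ then solve uniformly
elliptic quasilinear equations with bounded gradient and zero boundary
values. They are therefore bounded in every $C^j$ (\cite{GT}, chapters 6 and
13). A limit is a smooth spacelike graph in $\D_T$ on which $N\geq0$ and
${\cal L}N=0$. We have $N>0$ where it meets $O$ and on $W$. For a
non-negative solution, the strong maximum principle and Hopf's lemma require
no sign condition on the zeroth order coefficient. They give $N>0$ off $S$
and $\partial_\nu N>0$ on $S$. The limit is therefore a slice.\\

We next compute the surface term that eq.~(\ref{mom}) produces at $W$. Let
$(n_0,\nu_0)$ be any orthonormal frame normal to $W$, with $n_0$ future
directed and $\nu_0$ outward. Put
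$$K=N_0n_0+b_0\nu_0+b,\quad p=\dv_Wn_0,\quad q=\dv_W\nu_0,\quad
\omega(X)=g(\nabla_Xn_0,\nu_0),$$
where $b$ and $X$ are tangent to $W$. The normal of a maximal slice is
$n=\cosh\eta\,n_0+\sinh\eta\,\nu_0$ for some function $\eta$, and
\begin{gather*}
k(b,\nu)=\omega(b)+b(\eta),\qquad
-k(\nu,\nu)={\rm tr}_Wk=p\cosh\eta+q\sinh\eta,\\
g(\beta,\nu)=b_0\cosh\eta-N_0\sinh\eta .
\end{gather*}
The trace of Killing's equation over $W$ reads $\dv_Wb=-(N_0p+b_0q)$.
Integrating $b(\eta)$ by parts, we obtain
\begin{align}
-\oint_Wk(\beta,\nu)=\oint_W\Big[&-\omega(b)-\eta(N_0p+b_0q)\nonumber\\
&+(b_0\cosh\eta-N_0\sinh\eta)(p\cosh\eta+q\sinh\eta)\Big].
\label{flux}
\end{align}

If $K$ is normal to $W$, the induced metric of the wall is static, and we may
take $n_0=K/|K|$. Then $b$, $b_0$ and $p$ vanish, and
\begin{equation}
-\oint_Wk(\beta,\nu)=-\oint_W|K|\,q\sinh^2\eta .
\label{wall}
\end{equation}
We call $W$ a {\em static mean convex wall} if $K$ is normal to $W$ and $q$
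is non-negative and not identically zero.

For a wall that is only nearly static, we maximize over the unknown angle
$\eta$, in the spirit of \cite{WY}. Suppose that $q>0$ and that
$\vartheta\equiv|b_0|/N_0+|p|/q\leq1/4$. Since $|\eta|\leq|\sinh\eta|$ and
$\cosh\eta\leq1+|\sinh\eta|$, the terms after $-\omega(b)$ in
eq.~(\ref{flux}) are at most
$$N_0q\left(\tfrac14\vartheta^2+2\vartheta|\sinh\eta|
-\tfrac23\sinh^2\eta\right).$$
Therefore
\begin{equation}
-\oint_Wk(\beta,\nu)\leq\oint_W\left(-\omega(b)+2N_0q\,\vartheta^2\right).
\label{near}
\end{equation}
The right side does not involve the maximal slice.

We turn to cases (F) and (A). Increase $r_0$ so that $|\beta_0|\leq N_0/2$ in
the end $r\geq r_0$. Then $K$ is timelike there, and any point of the end can
be joined to any orbit in the end by moving slowly. It follows that (ii) holds
for each truncated region $r\leq R$, with $O$ in $\{r=r_0\}$, and that the
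constants in eq.~(\ref{osc}) are independent of $R$. Theorem 1 provides a
maximal slice $\Sigma_R=\{t=u_R\}$ spanning $S$ and
$W_R=\Sigma_0\cap\{r=R\}$.\\

{\bf Theorem 2}: In cases (F) and (A),
\begin{equation}
\limsup_{R\to\infty}\Big(-\oint_{W_R}k(\beta,\nu)\Big)\leq0 .
\label{limsup}
\end{equation}
A sequence of the $\Sigma_R$ converges smoothly on compact sets, up to $S$,
to a maximal hypersurface $\Sigma$ with $N>0$ off $S$. The translates of
$\Sigma$ foliate $\D$.

{\bf Proof}: We apply eq.~(\ref{near}) in the frame adapted to $\Sigma_0$.
In case (F), $|b|$ and $\vartheta$ are $O(R^{-\alpha})$, $|\omega|$ is
$O(R^{-\alpha-1})$, and $q\sim(d_0-1)/R$. The right side is thus
$O(R^{d_0-2-2\alpha})$. In case (A), $|b|=O(x^{m-1})$, $|\omega|$ and
$\vartheta$ are $O(x^m)$, and $q$ has a positive limit. The right side is
thus $O(x^{2m-d})$. This proves eq.~(\ref{limsup}).

To bound $u=u_R$, regard the normals $n$ and $n_0$ of $\Sigma_R$ and
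$\Sigma_0$ as invariant vector fields on $\D$, and put $\gamma=-g(n,n_0)$.
From $n=-N\nabla(t-u)$ and $n_0=-N_0\nabla t$, we find
$$(n-n_0)(u)=(\gamma-1)\Big(\frac1N+\frac1{N_0}\Big),\qquad
|du|_0^2=\frac{\gamma^2-1}{N^2}.$$
In the end $N\geq\gamma N_0/2$, so
\begin{equation}
N_0|du|_0\leq2,\qquad N_0^2|du|_0^2\leq8(\gamma-1).
\label{lip}
\end{equation}
The spacetime divergence of $n-n_0$ is $-H_0$. Multiply by $u$ and integrate
over the space of orbits, whose measure is $N_0\,dV_0$. There is no
contribution from $W_R$, where $u=0$. There is none from $S$ either, because
$u$ and $(n-n_0)(\rho)$ are bounded and $N_0=O(\rho)$. Hence
\begin{equation}
I\equiv\int_{r_0\leq r\leq R}N_0^2|du|_0^2\,dV_0
\leq8\int_{r\leq R}uH_0N_0\,dV_0 .
\label{energy}
\end{equation}

Let $\ell=r$ in case (F) and $\ell=x$ in case (A). In both cases
$N_0|d\ell|_0$ is bounded above and below in the end, and $\ell N_0H_0$ is
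square integrable. Since $u=0$ on $W_R$, Hardy's inequality in the radial
variable gives
\begin{equation}
\int_{r_0\leq r\leq R}\ell^{-2}u^2\,dV_0\leq CI .
\label{hardy}
\end{equation}
By eqs.~(\ref{osc}) and (\ref{hardy}), $|u|\leq C(1+I^{1/2})$ on the part of
the support of $H_0$ outside the end. Equation (\ref{energy}) now yields
$I\leq C(1+I^{1/2})$, so $I$ is bounded independently of $R$. It follows that
$u_R$ is uniformly bounded on each set $r\leq r_1$; near $S$ we use the
collar argument from Theorem 1.

By eq.~(\ref{lip}), a subsequence converges locally uniformly in the end to a
function $u_\infty$. This function is Lipschitz in the metric $N_0^{-2}h_0$,
and $u_\infty/\ell$ is square integrable. If $|u_\infty|\geq\epsilon\ell$ at
some point, with $\epsilon$ small, then a ball of radius $\epsilon\ell/4$ in
that metric contributes at least a fixed $c(\epsilon)>0$ to
$\int\ell^{-2}u_\infty^2\,dV_0$. Therefore $u_\infty/\ell\to0$ at infinity.

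Choose a function $\zeta$ with $\zeta(1)=1$ and $\zeta(1/2)=\zeta(2)=0$. On
the shell $\ell_1/2\leq\ell\leq2\ell_1$, consider
$$\tau_1=t+\epsilon\ell_1\left(2\zeta(\ell/\ell_1)-1\right).$$
Its gradient is timelike for a small fixed $\epsilon$. If the shell is far
enough out, then $|u_R|<\epsilon\ell_1/2$ on it for all large $R$ in the
subsequence. On $\Sigma_R$ we then have $\tau_1<0$ at the edges of the shell
and $\tau_1\geq\epsilon\ell_1/2$ at $\ell=\ell_1$. Part (b) of the Lemma
bounds the tilt at $\ell=\ell_1$, and part (a), with $\Gamma=S$, bounds it in
the enclosed region. Elliptic estimates and a diagonal argument give smooth
convergence. The limit has $N\geq0$, and $N\geq|K|>0$ in the end. We conclude
as in Theorem 1.\\

For four-dimensional asymptotically flat spacetimes, the existence statement
in Theorem 2 overlaps with \cite{CW}, where weaker fall-off is allowed and
existence is likewise proved without energy conditions.

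From now on we assume that {\em either $W$ is a static mean convex wall, or
$W$ is empty and $S$ is not}. Equations (\ref{mom}), (\ref{wall}) and
(\ref{limsup}) then give a staticity theorem that does not refer to any
particular matter model.\\

{\bf Theorem 3}: Suppose that $K$ vanishes on $S$, that
$K\wedge\Ric(K)=0$, and that $\Ric(l,l)\geq0$ for all null vectors $l$. Then
$K$ is timelike and hypersurface orthogonal throughout $\D$.

{\bf Proof}: At a point where $\beta\neq0$, write $\Ric(K)=\mu K$. The
vectors $n$ and $K$ span a timelike plane, which contains a null vector of
the form $l=n+cK$. Since $\Ric-\mu g$ annihilates $K$,
$$\Ric(n,\beta)=-N(\Ric-\mu g)(n,n)=-N\,\Ric(l,l)\leq0 .$$
Integrating eq.~(\ref{mom}) over a maximal slice, we thus obtain
$$\int N|k|^2\leq-\oint_Wk(\beta,\nu).$$
In case (C), this and eq.~(\ref{wall}) give $k=0$, and $\eta=0$ wherever
$q>0$. In cases (F) and (A), we apply it to $\Sigma_R$, and
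eq.~(\ref{limsup}) gives $k=0$ on the limit $\Sigma$.

By eq.~(\ref{kill}), $\beta$ is now a Killing field of $h$. It vanishes on an
open piece of $S$ or of $W$. Its derivative is antisymmetric and so vanishes
there as well. Hence $\beta=0$ on $\Sigma$, and $K=Nn$.\\

This is the staticity theorem of Lichnerowicz and Carter, with the absence of
ergoregions now a conclusion rather than a hypothesis. It applies to vacuum
with any cosmological constant, to stationary scalar fields with any
potential, and to perfect fluids at rest whose density plus pressure is
non-negative.

Gauge fields need not satisfy $K\wedge\Ric(K)=0$, and for them we derive a
mass formula. Take the Lagrangian to be $1/16\pi$ times
\begin{equation}
R_g-2U(\varphi)-2(D_\mu\varphi,D^\mu\varphi)
-\langle F_{\mu\nu},F^{\mu\nu}\rangle-Z(\varphi)\F_{\mu\nu}\F^{\mu\nu},
\label{lag}
\end{equation}
where $R_g$ is the scalar curvature. Here $F$ is a Yang-Mills field for any
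compact group, on any bundle. The scalar $\varphi$ takes values in a
Riemannian manifold on which the group acts by isometries. The positive
definite inner product $\langle\,,\rangle$ may depend equivariantly on
$\varphi$. The invariant functions $U$ and $Z>0$ are arbitrary, and $U$
includes the cosmological constant. Finally, $\F$ is a Maxwell field under
which $\varphi$ is neutral. Any of these fields may be absent.

Stationarity means that $\pounds_K\F=0$ and that
\begin{equation}
i_KF=-D\Phi,\qquad D_K\varphi=\Phi\cdot\varphi
\label{stat}
\end{equation}
for some smooth section $\Phi$ of the adjoint bundle. In a time independent
gauge, $\Phi=A(K)$. On a slice, let $E=F(\cdot,n)$ and $\E=\F(\cdot,n)$, and
let $\B$ be the pull-back of $\F$, with
$|\B|^2=\frac12\B_{ij}\B^{ij}$. We assume that $\F$ has no magnetic flux, so
that $\B=d\A$ on $\Sigma_0$. Any slice is homotopic to $\Sigma_0$ with its
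boundary held fixed. It therefore carries a potential $\A$ with the same
pull-back to the boundary.

Let $e_i$ be an orthonormal frame of the slice. Einstein's equation gives
\begin{equation}
\tfrac12\Ric(n,\beta)=\langle F(n,e_i),F(\beta,e_i)\rangle
+(D_n\varphi,D_\beta\varphi)-Z\B(\beta,\E).
\label{J}
\end{equation}
The Gauss constraint states that
$\dv\langle\xi,E\rangle=\langle D_i\xi,E^i\rangle
+(D_n\varphi,\xi\cdot\varphi)$ for every adjoint section $\xi$. Setting
$\xi=\Phi$ and using eq.~(\ref{stat}), we find
\begin{equation}
\dv\langle\Phi,E\rangle=N\left(|E|^2+|D_n\varphi|^2\right)
+\langle F(n,e_i),F(\beta,e_i)\rangle+(D_n\varphi,D_\beta\varphi).
\label{gauss}
\end{equation}
By Maxwell's equations and stationarity, the three-form $ZK\wedge\F$ is
divergence free. Hence so is its contraction with $-n$ on the slice,
$$c^{ij}=Z\left(N\B^{ij}-\beta^i\E^j+\beta^j\E^i\right),$$
and it follows that
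\begin{equation}
\dv\,c(\cdot,\A)=\tfrac12c^{ij}\B_{ij}=ZN|\B|^2-Z\B(\beta,\E).
\label{amp}
\end{equation}
Add twice eqs.~(\ref{gauss}) and (\ref{amp}) to eq.~(\ref{mom}). By
eq.~(\ref{J}), all the terms of indefinite sign cancel. On a maximal slice we
are left with
\begin{equation}
\dv\left(2\langle\Phi,E\rangle+2c(\cdot,\A)-k\beta\right)=N{\cal Q},
\label{div}
\end{equation}
where
$${\cal Q}=|k|^2+2|E|^2+2|D_n\varphi|^2+2Z|\B|^2 .$$
The potential $U$ does not appear.

Define $\Pi=\Pi_S+\Pi_W$ by
\begin{align}
\Pi_S&=\frac1{8\pi}\oint_S\Big(k(K,\nu)-2\langle\Phi,E(\nu)\rangle
-2Z\A(K)\E(\nu)\Big),\label{PiS}\\
\Pi_W&=\frac1{4\pi}\oint_W\Big(\langle\Phi,E(\nu)\rangle+c(\nu,\A)\Big).
\label{PiW}
\end{align}
These integrals do not depend on the slice. The gauge field terms involve the
normals only through $n\wedge\nu$, and they involve only the tangential part
of $\A$. A boost by $\eta$ changes $k(K,\nu)$ by $K(\eta)$, whose integral
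vanishes because $K$ is a Killing field of $S$. In cases (F) and (A), $\Pi_W$
denotes the limit of eq.~(\ref{PiW}) over $W_R$, which we assume to exist.

Integrating eq.~(\ref{div}) and using eq.~(\ref{wall}), we obtain in case (C)
the quasi-local mass formula
\begin{equation}
8\pi\,\Pi=\int_\Sigma N{\cal Q}+\oint_W|K|\,q\sinh^2\eta .
\label{mass}
\end{equation}
In cases (F) and (A), we integrate over $\Sigma_R$ and pass to the limit.
Theorem 2 and Fatou's lemma give
\begin{equation}
8\pi\,\Pi\geq\int_\Sigma N{\cal Q}.
\label{massineq}
\end{equation}
Our second staticity theorem follows from these relations.\\

{\bf Theorem 4}: Every stationary solution of the theory (\ref{lag})
satisfying the above hypotheses has $\Pi\geq0$. If $\Pi=0$, then $\D$ is
static: $Nn$ is a Killing field, and $E$, $D_n\varphi$ and $\B$ vanish on the
hypersurfaces orthogonal to it. If, in addition, there is a wall or $K$
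vanishes on some component of $S$, then $K=Nn$.

{\bf Proof}: The inequality is immediate. If $\Pi=0$, then ${\cal Q}=0$ on
$\Sigma$ and on all its translates, and $\beta$ is a Killing field of $h$. If
there is a wall, or if $K$ vanishes on a component of $S$, then $\beta=0$ as
in Theorem 3.

In the remaining case $S\neq\emptyset$. The flow of $X=Nn$ maps leaves to
leaves and preserves $h$, since $k=0$. Its horizontal lift preserves
$\varphi$ and the Yang-Mills connection, since $D_X\varphi=0$ and $i_XF=0$.
It preserves $\E$ by Maxwell's equations, since $\B=0$. By Einstein's
equation, it therefore preserves the tensor $L=\Ric_h-\Ric|_\Sigma$. So does
$K$, and hence so does $\beta=K-X$.

For $k=0$ the evolution equation reads ${\rm Hess}\,N=NL$. Thus
$N'=\beta(N)$ satisfies ${\rm Hess}\,N'=N'L$. On $S$ we have $N=0$ and
${\rm Hess}\,N=0$, so $\partial_\nu N$ is locally constant there. As $\beta$
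is a Killing field tangent to $S$, both $N'$ and its gradient vanish on $S$.
The equation for $N'$ is a linear ordinary differential equation along
geodesics, so $N'=0$ on $\Sigma$. Hence $X(N)=0$, which together with $k=0$
shows that $X$ is a Killing field.\\

We now describe some special cases. For asymptotically flat
SU(2)-Einstein-Yang-Mills theory in four dimensions, $\Pi_S=\Omega{\cal J}$
and $\Pi_W=-VQ$ in the notation of \cite{SW2}. The maximal hypersurface used
there satisfies (i), (ii) and (F) with $\alpha=1$, so Theorem 4 gives their
first theorem. For Einstein-Maxwell theory with $\A=O(1/r)$ and
$\F=O(1/r^2)$, we have $\Pi_W=0$ and $\Pi_S=\Omega{\cal J}$, which gives
their second. Theorem 4 shows that the same criteria hold in the presence of
Higgs fields with arbitrary potential, including on the non-trivial bundles
of magnetic monopoles. They also hold inside a cavity and with Kaluza-Klein
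or anti-de Sitter asymptotics.

Next consider the region between a black hole and a cosmological horizon, so
that $W=\emptyset$. Suppose that the solution is an axisymmetric vacuum
solution, with horizon angular velocities $\Omega_b$ and $\Omega_c$. Let $K$
generate the black hole horizon. Then $K=(\Omega_b-\Omega_c)\partial_\phi$ on
the other bifurcation surface, and eq.~(\ref{mass}) becomes
\begin{equation}
8\pi(\Omega_b-\Omega_c)J=\int_\Sigma N|k|^2 ,
\label{dS}
\end{equation}
where $J$ is the angular momentum of the black hole. Thus
$(\Omega_b-\Omega_c)J>0$ unless the solution is static.

No axial symmetry is needed if $K$ vanishes on all of $S$. In that case
eq.~(\ref{stat}) shows that $\Phi$ is covariantly constant on $S$ and fixes
$\varphi$ there. Hence $\Pi_S=0$ if the connection on $S$ admits no non-zero
parallel adjoint section, or if the Higgs field completely breaks the gauge
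algebra at some point of each component of $S$. It also vanishes if there is
no Yang-Mills field. In each of these situations, a compact region bounded by
horizons alone is static without any further condition. For Einstein-Maxwell
theory on $S^2\times[0,1]$ this includes dyonic solutions, since a duality
rotation removes the magnetic flux.

When $K$ vanishes on $S$, the transversality assumed in (i) can itself be
deduced, as it is for flat asymptotics in \cite{CW,CC}. Let $\D$ be an
invariant region in which $K$ is complete, which satisfies (ii) and has no
closed timelike curves. Let $\Sigma_1$ be a spacelike hypersurface with the
properties required of $\Sigma_0$ at $S$, at $W$ and in the end. Suppose that
$\D$ is the disjoint union of $\Sigma_1\setminus S$, its future and its past.
Then $K$ is timelike near $S$, near $W$ and in the end. Choose $\sigma$ near
$\Sigma_1\setminus S$ as before, but now equal to the Killing parameter in
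those three regions, and continue $\chi(\sigma)$ by $\pm1$ to the future and
past. By (ii) and chronology, $\chi(\sigma\circ\psi_{\pm s})=\pm1$ for large
$s$, uniformly on compact sets. Hence
$$t=\frac12\lim_{T\to\infty}\int_{-T}^{T}\chi(\sigma\circ\psi_{-s})\,ds$$
is smooth, has timelike gradient, and satisfies $K(t)=1$. Its zero set agrees
with $\Sigma_1$ near $S$, near $W$ and far out in the end, and it satisfies
(i).

Finally, we note what has not been proved. Degenerate horizons, walls that
are not mean convex, and Chern-Simons or axionic couplings are not covered.
If there is an asymptotic end but no horizon, the argument yields a totally
geodesic foliation, and we have not shown that $K$ is normal to it. As in
\cite{SW2}, non-rotating Yang-Mills black holes with $VQ\neq0$, which appear
in perturbation theory \cite{BHSV}, are not excluded.

\end{document}
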